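# Energy decay for waves with time-periodic damping, without geometric control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave equation on a compact manifold with a time-periodic damping that is sufficiently smooth in time and bounded measurable in space. No geometric condition is imposed. For every period, every solution converges in energy to a free wave, and we bound the decay above and below by a control cost for the undamped equation. For all periods outside a set of Hausdorff dimension zero, every nonzero damping makes smooth solutions decay at Lebeau's logarithmic rate. For these periods, polynomial stability is equivalent to polynomial stability for the time-averaged damping. Counterexamples show that periodicity, some regularity and an exceptional set of periods are all needed. The main tool is a one-dimensional Gårding inequality whose error term has arbitrarily negative order.

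## 1. Introduction

### 1.1. The problem and earlier work

Let $M$ be a smooth compact connected Riemannian manifold of dimension $d$, with Dirichlet or Neumann conditions if $\partial M\ne\emptyset$. For bounded $b\ge0$ consider
$$u_{tt}-\Delta u+b(t,x)u_t=0,\qquad E(t)=\tfrac12\int_M|\nabla u|^2+|u_t|^2 .\tag{1}$$

For time-independent $b$, the basic general result is Lebeau's theorem [Le], in the sharp form due to Burq [Bu]. It says that every nonzero damping gives $E(t)\le C(\log(2+t))^{-2}$ for $H^2\times H^1$ data. Burq and Moyano [BM2] extended it to measurable $b$. Other rates are governed by resolvent estimates [BD, BT].

For time-dependent $b$, the best previous results known to me are the following.

* **Under geometric control**, the energy decays exponentially. This is due to Le Rousseau, Lebeau, Terpolilli and Trélat [LLTT] for periodic $b$, and to Kleinhenz [Kl] without periodicity. In dimension one, observability and unique continuation from measurable space-time sets are characterised in [NWX, HX].
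* **Without geometric control**, unique continuation gives weak convergence; see [HST]. The classical criteria for convergence in energy assume precompact orbits [Da, H1], or that the monodromy operator $T$ has countable spectrum on the unit circle [V].
* **Rates without geometric control** were first obtained by Paunonen and Seifert [PS]. They assume that $\sigma(T)$ meets the unit circle at most in $1$, and verify this when all free waves have the period of the damping. Their rates hold for data in $\operatorname{Ran}(I-T)^\gamma$. They note that such data are hard to describe for the wave equation, even in dimension one.

The obstacle is that $\partial_t$ does not commute with (1). Higher Sobolev norms can grow, so the damping might push energy to frequencies at which it is no longer absorbed. We control this transfer.

### 1.2. Setting

Let $A$ be skew-adjoint on a complex Hilbert space $X$, with an orthonormal basis of eigenvectors, $Ae_j=i\lambda_je_j$. Assume that for some integer $d\ge1$,
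$$\#\{j:|\lambda_j|\le\lambda\}\le C\lambda^d\qquad(\lambda\ge1).\tag{W}$$
Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|y\|_s=\|\langle A\rangle^sy\|$. Let $X_s$ be the corresponding space, so that $X_1$ is the domain of $A$.

Let $\Omega$ be a $\sigma$-finite measure space, $J:X\to L^2(\Omega)$ a contraction, and $b\ge0$ a measurable function on $\mathbb R\times\Omega$. Our regularity hypothesis is
$$\operatorname*{ess\,sup}_{x\in\Omega}\|b(\cdot,x)\|_{W^{N,\infty}(\mathbb R)}<\infty,\qquad N=d^2+d+1.\tag{R}$$
It requires no regularity in $x$ and places no further restriction on how $b$ vanishes. Put $B(t)=J^*b(t,\cdot)J$, and let $z(t)=U(t,0)z_0$ solve
$$z'=Az-B(t)z,\qquad z(0)=z_0 .$$
The propagators $U(t,s)$ are contractions, and
$$\|z(t)\|^2+2\int_0^t\langle Bz,z\rangle\,ds=\|z_0\|^2.\tag{2}$$
We write $r_s(t)=\|U(t,0)\|_{X_s\to X}$.

For (1), take $X=H_0^1\times L^2$ in the Dirichlet case and $X=(H^1/\mathbb C)\times L^2$ otherwise. Put $A(u,v)=(v,\Delta u)$ and $J(u,v)=v$. Then $E=\frac12\|z\|^2$, and (W) follows from Weyl's law. Damped Schrödinger and plate equations also fit this setting.

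### 1.3. Results

**Theorem A (Lebeau's theorem for periodic damping).** *There are a countable set $\mathcal E_0$ and a set $\mathcal E$ of Hausdorff dimension zero in $(0,\infty)$, depending only on the spectrum of $\Delta$, with the following properties. Let $b\ge0$ be $\tau$-periodic, satisfy (R), and not vanish almost everywhere.*

1. *For every $\tau$, every finite-energy solution of (1) converges in the energy norm to a solution of the undamped equation.*
2. *If $\tau\notin\mathcal E_0$, then $E(t)\to0$ for every finite-energy solution.*
3. *If $\tau\notin\mathcal E$, then $r_s(t)\le C_s(\log(2+t))^{-s}$ for every $s>0$. In particular, for data in $X_1$,*
$$E(t)\le \frac{C}{\log^2(2+t)}\,\|(u_0,u_1)\|_{H^2\times H^1}^2 .$$

The next three theorems hold in the abstract setting, under (W) and (R). For $L\ge1$ define
$$G_L=\int_0^Le^{-sA}B(s)e^{sA}\,ds,\qquad S_L=(I+LG_L)^{-1},\qquad \kappa_L(z_0)=\|S_L^{1/2}z_0\|.$$
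These involve only the undamped group and $B$. By the least-squares formula, $\kappa_L$ is a penalised control cost:
$$\kappa_L(z_0)^2=\min_g\Big\{\|\zeta(L)\|^2+\frac1L\int_0^L\|g\|^2\ :\ \zeta'=A\zeta+B^{1/2}g,\ \zeta(0)=z_0\Big\}.\tag{3}$$

**Theorem B (arbitrary period).** *Let $b$ be periodic. There are $c=c(d)>0$ and $C$ such that, for $z_0\in X_1$ and $t\ge1$,*
$$\kappa_t(z_0)-t^{-1/2}\|z_0\|\ \le\ \|U(t,0)z_0\|\ \le\ \kappa_{t^c}(z_0)+Ct^{-c}\|z_0\|_1.\tag{4}$$
*Moreover:*

1. *Let $P$ be the orthogonal projection onto $Y=\{y:B(t)e^{tA}y=0\text{ for a.e. }t\ge0\}$. Then $\|U(t,0)z_0-e^{tA}Pz_0\|\to0$ for every $z_0\in X$.*
2. *If $U_1$ is the propagator of any measurable damping $b_1$ with $0\le b_1\le b$, then*
$$\|U(t,0)z_0\|\le\|U_1(t^c,0)z_0\|+Ct^{-c/2}\|z_0\|_1 .$$

In particular, a datum $z_0\in X_1$ converges polynomially fast to its limiting free wave $e^{tA}Pz_0$ only if $\kappa_L(z_0-Pz_0)$ decays polynomially. When $Pz_0\in X_1$, the converse holds too.

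Put $\omega=2\pi/\tau$. Call $\tau$ *Diophantine* if there are $a,\gamma>0$ such that
$$|\lambda_j-\lambda_k-n\omega|\ge\gamma\,(\langle\lambda_j\rangle|n|)^{-a}\qquad\text{for all }j,k\text{ and all }n\in\mathbb Z\setminus\{0\}.\tag{5}$$
Let $\bar b$ and $\bar B$ be the averages over a period, and put
$$\mathcal R(\lambda)=\lambda+\sup_{|\xi|\le\lambda}\|(i\xi-A+\bar B)^{-1}\|\in(0,\infty].$$

**Theorem C (averaging principle).** *The non-Diophantine periods form a set of Hausdorff dimension zero. If the period of $b$ is Diophantine, there is $p\ge1$ such that*
$$r_s(t)\le C_s\big(\mathcal R(\lambda)^p\,t^{-c}+\lambda^{-s}\big)\qquad(s>0,\ t\ge1,\ \lambda\ge2).\tag{6}$$
*For such periods, $r_1(t)$ decays polynomially for $b$ if and only if it does so for the time-independent damping $\bar b$.*

For example, on a flat torus or a closed negatively curved surface, every nonzero smooth damping with Diophantine period gives polynomial decay. The required statement for $\bar b$ follows from [AL] and [DJN].

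All of this rests on the following result, which does not require periodicity. Put
$$Q(z_0)=\sup_j\int_0^\infty|\langle U(t,0)z_0,e_j\rangle|^2\,dt .$$

**Theorem D (integrated weak decay implies energy decay).** *There are $c_0=c_0(d)>0$ and $C$ such that*
$$\|U(t,0)z_0\|\le Ct^{-c_0}\big(\|z_0\|_1+Q(z_0)^{1/2}\big)\qquad(t\ge1,\ z_0\in X_1).$$

Section 6 extends the results for (1) to dampings that jump in time, under a spatial flatness condition. Section 7 contains the counterexamples. I do not claim that $N$ or $c$ is optimal. Indicator functions of general space-time sets are not covered.

Throughout, $D=-i\partial_t$ and the Fourier transform is unitary. Unmarked norms of functions of time are $L^2(\mathbb R)$ norms.

## 2. A Gårding inequality with a smoothing error

**Proposition 1.** *Let $N\ge2$ and $K\ge0$ be integers. There are $\sigma\in(0,1/8]$ and $C$, depending only on $N$ and $K$, with the following property. Suppose that $\rho\ge1$, $\delta\ge\rho^{-N}$, and $W\in W^{N,\infty}(\mathbb R)$ satisfies*
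$$\delta\le W\le1,\qquad|W^{(N)}|\le\delta .$$
*Then, with $m=\langle D/\rho\rangle^\sigma$, every $v\in H^1(\mathbb R)$ satisfies*
$$\operatorname{Re}\langle Wv,m^2v\rangle\ \ge\ \tfrac12\int W|mv|^2\,dt-C\rho^{-1}\|\langle D\rangle^{-K}v\|^2.\tag{7}$$

The essential point is that $\sigma$ and $C$ do not depend on $\delta$. We replace $W$ locally by $|p|^2$, with $p$ a polynomial, and use the following Hardy inequality. Write $|g|_j=\|(\rho+|D|)^{-j}g\|$.

**Lemma 2.** *Let $p$ be a complex polynomial of degree at most $N$, and let $g\in L^2(\mathbb R)$ have compact support. For $j\ge0$ and $\rho\ge1$,*
$$|p^{(j)}g|_j^2\le C_N\Big(\|pg\|^2+\rho^{-1}\sup_{[-1,1]}|p|^2\sum_{k=0}^N\Big|\int t^kg\,dt\Big|^2\Big).$$

*Proof.* We first show that for compactly supported $h\in L^2$, $\zeta\in\mathbb C$ and $j\ge1$,
$$(j-\tfrac34)\,|h|_j^2\le|(t-\zeta)h|_{j-1}^2+(2j-1)\rho^{1-2j}|\hat h(0)|^2.\tag{8}$$
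After a translation we may assume $\zeta=iy$ with $y$ real. Put $F=\hat h$ and $r=\rho+|\xi|$. Integrating the cross term by parts gives
$$\begin{aligned}|(t-\zeta)h|_{j-1}^2&=\int r^{2-2j}|F'-yF|^2\\&\ge\int r^{2-2j}|F'|^2+\int\big(y^2r^2-2(j-1)|y|r\big)r^{-2j}|F|^2\\&\ge\int r^{2-2j}|F'|^2-(j-1)^2|h|_j^2 .\end{aligned}$$
Next expand $\int|r^{1-j}F'-(j-\frac12)\operatorname{sgn}(\xi)r^{-j}F|^2\ge0$ and integrate by parts on each half-line. This gives
$$\int r^{2-2j}|F'|^2\ge(j-\tfrac12)^2|h|_j^2-(2j-1)\rho^{1-2j}|F(0)|^2 .$$
Since $(j-\frac12)^2-(j-1)^2=j-\frac34$, we obtain (8).

Let $\zeta_k$ be the roots of $p$, listed with multiplicity. For a set $S$ of indices put $p_S=p/\prod_{k\in S}(t-\zeta_k)$. Then $p^{(j)}=j!\sum_{|S|=j}p_S$. Applying (8) repeatedly gives
$$|p_Sg|_{|S|}^2\le C_N\Big(\|pg\|^2+\rho^{-1}\sum_{S'\subset S}\Big|\int p_{S'}g\Big|^2\Big).$$
For polynomials of degree at most $N$, compactness gives $\sup|q_1q_2|\ge c_N\sup|q_1|\sup|q_2|$, with suprema over $[-1,1]$. Also $\sup|t-\zeta|\ge1$. Hence the coefficients of each $p_{S'}$ are bounded by $C_N\sup|p|$, and the lemma follows. ∎

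*Proof of Proposition 1.* All constants below are uniform in $\sigma\in(0,1/8]$. Put $g=mv$, and write $m(\xi)$ for the symbol of $m$. For $j\ge1$ let $a_j=\frac{(-i)^j}{j!}m^{(j)}/m$. Then
$$|a_j^{(l)}(\xi)|\le C_{jl}\,\sigma\,(\rho+|\xi|)^{-j-l}.\tag{9}$$

**Step 1: commutator expansion.** We claim that
$$m(Wv)=Wg+\sum_{j=1}^{N-1}W^{(j)}a_j(D)g+e,\qquad\|e\|\le C\sigma\delta\|g\|.\tag{10}$$
For a Schwartz symbol $\tilde m$ with convolution kernel $k$, insert the Taylor expansion of $W(s)$ about $t$ in $\int k(t-s)W(s)v(s)\,ds$. The terms are $\frac{(-i)^j}{j!}W^{(j)}\tilde m^{(j)}(D)v$. The remainder has norm at most
$$\delta\|s^Nk\|_{L^1}\|v\|\le C\delta\|\tilde m^{(N)}\|_{H^1}\|v\|.$$
Take $\tilde m=m(\xi)e^{-\eta^2\xi^2}$ and let $\eta\to0$. Since $\|m^{(N)}\|_{H^1}\le C\sigma$ and $\|v\|\le\|g\|$, we get (10).

We have $\delta\|g\|^2\le\int W|g|^2$. It therefore suffices to prove, for $1\le j<N$,
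$$|\langle W^{(j)}a_j(D)g,g\rangle|\le C\sigma\Big(\int W|g|^2+\rho^{-1}\|\langle D\rangle^{-K}v\|^2\Big),\tag{11}$$
and then to choose $\sigma$ small.

**Step 2: localisation.** Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\chi(t-n)=1$. Put $g_n=\chi(\cdot-n)g$ and
$$E_n=\int W|g_n|^2+\rho^{-1}\sum_{k=0}^N\Big|\int(t-n)^kg_n\Big|^2 .$$
Write $g=(1-\partial_t^2)^{K+1}h$, so that $\|h\|\le\|\langle D\rangle^{-K}v\|$. After integration by parts, each moment in $E_n$ is at most $C\|h\|_{L^2(n-1,n+1)}$. Hence
$$\sum_nE_n\le\int W|g|^2+C\rho^{-1}\|\langle D\rangle^{-K}v\|^2.\tag{12}$$

Split the inner product in (11) into the terms $\langle W^{(j)}a_j(D)g_n,g_{n'}\rangle$. By (9), the kernel of $a_j(D)$ is bounded by
$$|s|^{-N}\|a_j^{(N)}\|_{L^1}\le C\sigma\rho^{-N}|s|^{-N}.$$
Also $|W^{(j)}|\le C$ by interpolation. So the terms with $|n-n'|\ge3$ contribute at most $C\sigma\rho^{-N}\|g\|^2\le C\sigma\delta\|g\|^2$ in total.

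**Step 3: neighbouring terms.** Let $|n-n'|\le2$, and put
$$P_n(t)=\sum_{k<N}\frac{W^{(k)}(n)}{k!}(t-n)^k+\delta(t-n)^{2N}.$$
Taylor's formula gives $P_n\ge\delta(1-|t-n|^N+|t-n|^{2N})>0$ on $\mathbb R$. Thus $P_n=|p|^2$ on $\mathbb R$ for a complex polynomial $p$ of degree $N$. On $[n-3,n+3]$ we have $|P_n^{(j)}-W^{(j)}|\le C\delta$ for $0\le j<N$. In particular $|p|^2\le CW\le C$ there.

Replacing $W^{(j)}$ by $P_n^{(j)}$ costs at most $C\sigma\delta\|g_n\|\|g_{n'}\|\le C\sigma(E_n+E_{n'})$. For a polynomial $q$ we have $q\,a(D)=\sum_l\frac{i^l}{l!}a^{(l)}(D)\,q^{(l)}$. Together with Leibniz's rule, this gives
$$\langle P_n^{(j)}a_j(D)g_n,g_{n'}\rangle=\sum_{k=0}^j\sum_{l=0}^N\binom jk\frac{i^l}{l!}\big\langle a_j^{(l)}(D)(p^{(k+l)}g_n),\,p^{(j-k)}g_{n'}\big\rangle .$$
By (9), each summand is at most $C\sigma\,|p^{(k+l)}g_n|_{k+l}\,|p^{(j-k)}g_{n'}|_{j-k}$. Lemma 2, translated to $n$ and to $n'$, bounds this by $C\sigma(E_n+E_{n'})$. Summing and using (12) proves (11). ∎

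## 3. Proof of Theorem D

Put $\Sigma=\|z_0\|_1^2+Q(z_0)$, which we may assume finite. Since $B$ is $C^1$ in operator norm, $z$ is a classical solution [Pa, §6.1]. Its derivative is the mild solution of $y'=(A-B)y-B'z$, so $\|z'(t)\|\le C(1+t)\|z_0\|_1$.

Let $\beta\ge1$ bound $b$ and $|\partial_t^Nb|$. Let $\sigma$ be given by Proposition 1 with $K=d$. For a parameter $\mu\ge1$ put
$$\varepsilon=\beta\mu^{-N},\qquad\nu=2\mu^{d+1},\qquad m=\langle D/\nu\rangle^\sigma .$$
Fix a smooth $\phi:\mathbb R\to[0,1]$ that vanishes for $t\le0$ and equals $1$ for $t\ge1$. Then $w=\phi e^{-\varepsilon t}z$ belongs to $H^1(\mathbb R;X)\cap L^2(\mathbb R;X_1)$, and
$$w'-Aw+Bw+\varepsilon w=f:=\phi'e^{-\varepsilon t}z.\tag{13}$$

**Low frequencies.** The counting argument here is in the spirit of Guarneri [G]. Put $h=w'-Aw$. By (2) and (13), $\|h\|\le C\|z_0\|$. The components along $e_j$ satisfy $i(\xi-\lambda_j)\hat w_j=\hat h_j$ and $\|w_j\|^2\le Q(z_0)$. Use the first relation where $|\xi-\lambda_j|>1$ and the second elsewhere. For $\Lambda\ge1$, (W) then gives
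$$\|\langle D/\Lambda\rangle^{-d}w\|^2\le\|h\|^2+CQ(z_0)\sum_j\langle\lambda_j/\Lambda\rangle^{-2d}\le C\Lambda^d\,\Sigma.\tag{14}$$

**High frequencies.** Pair (13) with $m^2w$ and take real parts. The term $w'-Aw$ contributes nothing, because $i\xi-A$ is skew-adjoint. With $v=Jw$ we obtain
$$\varepsilon\|mw\|^2+\operatorname{Re}\langle bv,m^2v\rangle=\operatorname{Re}\langle m^2f,w\rangle.\tag{15}$$
The function $\langle\xi\rangle^{2\sigma}/(1+i\xi)$ belongs to $H^1$, so its convolution kernel is integrable. Hence
$$\|m^2f\|_{L^1}\le C\|f+\nu^{-1}f'\|_{L^1}\le C\|z_0\|_1 .$$
Since $\|w(t)\|\le\|z_0\|$, the right side of (15) is at most $C\Sigma$.

For almost every $x$, apply Proposition 1 to the function $s\mapsto v(s/\mu,x)$ with
$$W(s)=\frac{b(s/\mu,x)+\varepsilon}{2\beta},\qquad\delta=\tfrac12\mu^{-N},\qquad\rho=2\mu^d .$$
Its hypotheses hold. Scale back, integrate in $x$, and use (14) with $\Lambda=\mu$:
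$$\operatorname{Re}\langle bv,m^2v\rangle\ge-\tfrac\varepsilon2\|mv\|^2-C\mu^{-d}\|\langle D/\mu\rangle^{-d}v\|^2\ge-\tfrac\varepsilon2\|mw\|^2-C\Sigma .$$
So (15) gives
$$\varepsilon\|mw\|^2\le C\Sigma.\tag{16}$$

**Conclusion.** Put $\Lambda=\nu\mu^{1/(2d)}$. Use (14) for $|\xi|\le\Lambda$ and (16) for $|\xi|>\Lambda$. Since $N=d(d+1)+1$,
$$\varepsilon\|w\|^2\le C\big(\varepsilon\Lambda^d+(\nu/\Lambda)^{2\sigma}\big)\Sigma\le C\big(\mu^{-1/2}+\mu^{-\sigma/d}\big)\Sigma .$$
Given $t\ge2$, choose $\mu=t^{1/N}$, so that $\varepsilon=\beta/t$. As $\|z\|$ is nonincreasing,
$$\varepsilon\|w\|^2\ge\varepsilon(t-1)e^{-2\beta}\|z(t)\|^2\ge\tfrac12e^{-2\beta}\|z(t)\|^2.$$
The theorem follows with $c_0=\sigma/(2dN)$; the range $1\le t\le2$ is trivial. ∎

## 4. Proof of Theorem B

The lower bound in (4) follows from (2) by taking $g=-B^{1/2}z$ in (3).

For the upper bound, let $L\ge1$ and split
$$z_0=S_Lz_0+z_1,\qquad z_1=LG_LS_Lz_0 .$$
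We have $\|S_Lz_0\|\le\kappa_L(z_0)$. We will apply Theorem D to $z_1$.

**Step 1: $\|z_1\|_1\le CL^2\|z_0\|_1$.** This is a version of the regularity of optimal controls in [EZ]. For $|h|\le1$,
$$e^{-hA}G_Le^{hA}=\int_h^{L+h}e^{-sA}B(s-h)e^{sA}\,ds=G_L+O(L|h|)$$
in operator norm. By the resolvent identity, $e^{-hA}S_Le^{hA}=S_L+O(L^2|h|)$. Therefore
$$\|(e^{hA}-I)S_Lz_0\|\le CL^2|h|\,\|z_0\|_1 .$$
Divide by $|h|$ and apply Fatou's lemma in the basis $(e_j)$. This gives $\|S_Lz_0\|_1\le CL^2\|z_0\|_1$, and the claim follows.

**Step 2: $Q(z_1)\le CL^4\|z_0\|^2$.** This is where periodicity is used. Let $T=U(\tau,0)$ and $\ell=\lceil L/\tau\rceil$. Fix $y$ with $\|y\|\le1$ and put $y_n=T^{*n}y$.

For $n\ge\ell$, the function $\eta(s)=U(n\tau,s)^*y$ is a mild solution of $\eta'=A\eta+B\eta$. It satisfies $\eta(0)=y_n$ and $\eta(\ell\tau)=y_{n-\ell}$. Hence
$$d_n:=\|y_{n-\ell}\|^2-\|y_n\|^2=2\int_0^{\ell\tau}\langle B\eta,\eta\rangle\,ds .$$
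As in [H2] and [PS, Lemma 3.3], we compare with the free evolution. Duhamel's formula gives $\|\eta(s)-e^{sA}y_n\|^2\le CLd_n$ for $0\le s\le L$. Thus $\langle G_Ly_n,y_n\rangle\le CL^2d_n$.

The sum $\sum_{n\ge\ell}d_n$ telescopes and is at most $\ell$. For $n<\ell$ we use $\|G_L\|\le CL$. Altogether,
$$\sum_{n\ge0}\langle G_Ly_n,y_n\rangle\le CL^3 .$$
Since $S_LG_LS_L\le L^{-1}$, the Cauchy–Schwarz inequality gives
$$|\langle T^nz_1,y\rangle|^2=L^2|\langle G_LS_Lz_0,y_n\rangle|^2\le L\|z_0\|^2\langle G_Ly_n,y_n\rangle .$$
Taking $y=U(s,0)^*e_j$, we conclude that
$$\int_0^\infty|\langle U(t,0)z_1,e_j\rangle|^2dt=\int_0^\tau\sum_{n\ge0}|\langle T^nz_1,U(s,0)^*e_j\rangle|^2\,ds\le CL^4\|z_0\|^2 .$$

**Step 3: the upper bound.** Theorem D now gives $\|U(t,0)z_1\|\le CL^2t^{-c_0}\|z_0\|_1$. Taking $L=t^c$ with $c=c_0/3$ proves (4).

**The two consequences.** By (3), $\kappa_L(y)\to0$ if $y\in\operatorname{Ran}G_{L_0}$ for some $L_0$, because such a $y$ can be steered exactly to zero in time $L_0$. These ranges span a dense subspace of $Y^\perp$, since $Y=\bigcap_{L_0}\ker G_{L_0}$. Each $\kappa_L$ is a norm bounded by $\|\cdot\|$. Hence $\limsup_L\kappa_L(z_0)\le\|Pz_0\|$.

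By (4), $\lim_t\|U(t,0)z_0\|\le\|Pz_0\|$ for $z_0\in X_1$, and by density for all $z_0\in X$. Apply this to $(I-P)z_0$ and note that $U(t,0)Pz_0=e^{tA}Pz_0$. This proves assertion 1.

Increasing $b$ increases $G_L$ and therefore decreases $\kappa_L$. The lower bound in (4) uses neither regularity nor periodicity. Applying it to $b_1$ at time $t^c$, and the upper bound to $b$, proves assertion 2. ∎

## 5. Proofs of Theorems C and A

### 5.1. The exceptional set

Fix $R\ge1$ and $s>0$, and choose $a$ with $as>2d+1$. Suppose $\omega\in(0,R]$ corresponds to a non-Diophantine period. For every $\gamma\le1$, it lies within $\gamma(\langle\lambda_j\rangle|n|)^{-a}$ of some $(\lambda_j-\lambda_k)/n$ with $|\lambda_k|\le C_R\langle\lambda_j\rangle|n|$. By (W), the $s$-th powers of the lengths of these intervals sum to at most
$$C\gamma^s\sum_{j}\sum_{n\neq0}(\langle\lambda_j\rangle|n|)^{d-as}\le C\gamma^s .$$
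Letting $\gamma\to0$ shows that the exceptional set has zero $s$-dimensional measure. Since $s$ and $R$ are arbitrary, it has dimension zero.

### 5.2. Recovering the averaged damping

**Proposition 3.** *Let $\tau$ be Diophantine. There is $p\ge1$ with the following property. If $w\in H^1(\mathbb R;X)\cap L^2(\mathbb R;X_1)$, $h=w'-Aw$, $\lambda\ge2$ and $\mathcal R(\lambda)<\infty$, then*
$$\|\mathbf 1_{|D|\le\lambda}\,w\|\le C\mathcal R(\lambda)^p\big(\|h\|+\|B^{1/2}w\|\big).$$

*Proof.* Put $\eta=1/(2\mathcal R(\lambda))$, $\Omega_\eta=\{\bar b\ge\eta\}$ and $v=Jw$.

**Step 1: a periodic test function.** Since $b$ is uniformly Lipschitz in time, there is $\ell<\tau/2$, a fixed multiple of $\eta$, with the following property. For almost every $x\in\Omega_\eta$ there is a rational $t_x$ such that
$$b(t,x)\ge\eta/2\quad\text{for }|t-t_x|<\ell.\tag{17}$$
Taking the first such rational in a fixed enumeration makes $t_x$ measurable. Choose $\psi\in C_c^\infty(-1,1)$ with integral $1$, and set
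$$\Psi(t,x)=\mathbf 1_{\Omega_\eta}(x)\,\frac\tau\ell\sum_{k\in\mathbb Z}\psi\Big(\frac{t-t_x-k\tau}{\ell}\Big)=\sum_{n\in\mathbb Z}\Psi_n(x)e^{in\omega t}.$$
With $a$ as in (5), we have
$$\Psi_0=\mathbf 1_{\Omega_\eta},\qquad|\Psi_n|\le C(\eta|n|)^{-a-2}\mathbf 1_{\Omega_\eta}\quad(n\ne0),\qquad\|\Psi v\|\le C\eta^{-3/2}\|B^{1/2}w\| .$$
Define $F(\xi)=\langle\xi\rangle^{-a}\|\hat v(\xi)\|_{L^2(\Omega_\eta)}$, which belongs to $L^2(\mathbb R)$. We have $\widehat{\Psi v}(\xi)=\sum_n\Psi_n\hat v(\xi-n\omega)$ and $\langle\xi-n\omega\rangle\le C|n|\langle\xi\rangle$ for $n\ne0$. Therefore
$$F(\xi)\le\|\widehat{\Psi v}(\xi)\|+\sum_{n\ne0}c_nF(\xi-n\omega),\qquad c_n=C\eta^{-a-2}n^{-2}.\tag{18}$$
Choose $1\le n_0\le C\eta^{-a-2}$ with $\sum_{|n|>n_0}c_n\le\frac12$.

**Step 2: separation of resonances.** For $0<\theta\le1$ let
$$Z=\big\{\xi:\ |\xi-\lambda_j|<\theta\langle\xi\rangle^{-a}\text{ for some }j\big\}.$$
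Suppose that $\xi$ and $\xi-n\omega$ both lie in $Z$, with $0<|n|\le n_0$. Then there are $j,k$ with $\langle\lambda_j\rangle\le2\langle\xi\rangle$ and
$$|\lambda_j-\lambda_k-n\omega|\le C\theta n_0^a\langle\xi\rangle^{-a}.$$
This contradicts (5) if $\theta$ is a sufficiently small fixed multiple of $n_0^{-2a}$. Make this choice of $\theta$.

**Step 3: absorption.** Outside $Z$, the equation $(i\xi-A)\hat w=\hat h$ gives $F(\xi)\le\theta^{-1}\|\hat h(\xi)\|$. Take the $L^2(Z)$ norm of (18). By Step 2, the terms with $0<|n|\le n_0$ involve only values of $F$ outside $Z$. Hence
$$\|F\|_{L^2(Z)}\le\|\Psi v\|+\theta^{-1}\Big(\sum_{n\ne0}c_n\Big)\|h\|+\tfrac12\|F\|_{L^2(Z)} .$$
It follows that $\|F\|_{L^2(\mathbb R)}\le C\eta^{-p_0}(\|h\|+\|B^{1/2}w\|)$, with $p_0$ depending only on $a$.

Finally, for $|\xi|\le\lambda$,
$$\|\hat w(\xi)\|\le\mathcal R(\lambda)\big(\|\hat h(\xi)\|+\|\bar b\,\hat v(\xi)\|\big)\le\mathcal R(\lambda)\big(\|\hat h(\xi)\|+\eta\|\hat w(\xi)\|+C\lambda^aF(\xi)\big).$$
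Absorb the middle term, take $L^2$ norms in $\xi$, and use $\lambda\le\mathcal R(\lambda)$. ∎

### 5.3. Completion of the proof of Theorem C

Let $\Pi$ project onto the span of the $e_j$ with $|\lambda_j|\le\lambda-1$. In Proposition 3 we have $\|\Pi w\|\le\|\mathbf 1_{|D|\le\lambda}w\|+\|h\|$. Apply this to $w(t)=\phi(t/L)e^{tA}y$, where $y\in X_1$ and $0\neq\phi\in C_c^\infty(0,1)$. We obtain
$$L\|\Pi y\|^2\le C\mathcal R(\lambda)^{2p}\big(L^{-1}\|y\|^2+\langle G_Ly,y\rangle\big)=C\mathcal R(\lambda)^{2p}L^{-1}\|S_L^{-1/2}y\|^2 .$$
By density and duality, $\kappa_L(\Pi z_0)\le C\mathcal R(\lambda)^pL^{-1}\|z_0\|$. Now apply (4) to $\Pi z_0$. Since $\|\Pi z_0\|_1\le\lambda\|z_0\|$ and $\|(I-\Pi)z_0\|\le C_s\lambda^{-s}\|z_0\|_s$, this proves (6).

By (6), polynomial growth of $\mathcal R$ implies polynomial decay of $r_1$. Conversely, suppose $r_1(t)\le Ct^{-\alpha}$ with $\alpha>0$. Let $y\in X_1$ be a unit vector with $\|(i\xi-A+\bar B)y\|=\eta\le1$. Then
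$$\langle\bar By,y\rangle\le\eta,\qquad\|(i\xi-A)y\|\le C\sqrt\eta,\qquad\int_0^t\|B(s)y\|\,ds\le C(1+t)\sqrt\eta .$$
Comparing $U(t,0)y$ with $e^{i\xi t}y$ by Duhamel's formula gives
$$1\le C\langle\xi\rangle t^{-\alpha}+C(1+t)\sqrt\eta .$$
Taking $t$ to be a large multiple of $\langle\xi\rangle^{1/\alpha}$ yields $\eta\ge C^{-1}\langle\xi\rangle^{-2/\alpha}$. Since $A-\bar B$ has compact resolvent, $\mathcal R$ is finite and grows at most polynomially.

The dampings $b$ and $\bar b$ are both $\tau$-periodic and have the same $\mathcal R$. So polynomial decay holds for both or for neither. ∎

### 5.4. Proof of Theorem A

We use the spectral inequality of Burq and Moyano [BM1, Theorem 1]. *If $V\subset M$ has positive measure, there is $C$ such that*
$$\|f\|_{L^2(M)}\le Ce^{C\lambda}\|f\|_{L^2(V)}$$
*for every $\lambda>0$ and every linear combination $f$ of eigenfunctions of $-\Delta$ with eigenvalues at most $\lambda^2$.*

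It implies the known bound
$$\mathcal R(\lambda)\le Ce^{C\lambda},\tag{19}$$
as we now recall. Choose $V$ of positive measure on which $\bar b$ is bounded below by a positive constant. Fix $\gamma_0\in(0,1]$ smaller than half the least positive $\lambda_j$.

Let $y\in X_1$ and $f=(i\xi-A+\bar B)y$. Let $y'$ be the part of $y$ with $|\lambda_j-\xi|<\gamma_0$. These $\lambda_j$ are all positive, all negative or all zero, so $\|y'\|\le\sqrt2\|Jy'\|$. Also
$$\|y-y'\|\le\gamma_0^{-1}\|(i\xi-A)y\|,\qquad\langle\bar By,y\rangle\le\|f\|\|y\|.$$
The spectral inequality applied to $Jy'$ therefore gives
$$\|y\|\le Ce^{C|\xi|}\big(\|f\|+\|f\|^{1/2}\|y\|^{1/2}\big).$$
Since the resolvent is compact, (19) follows.

Part 1 of Theorem A is contained in Theorem B. For part 3, let $\mathcal E$ be the set of non-Diophantine periods. Use (19) in (6), with $\lambda$ a small multiple of $\log t$.

For part 2, let $\mathcal E_0$ be the countable set of $\tau$ such that $\tau(\lambda_j-\lambda_k)\in2\pi\mathbb Z\setminus\{0\}$ for some $j,k$. Let $\tau\notin\mathcal E_0$ and $y\in Y$. The Cesàro means of $e^{-in\tau\lambda_j}e^{n\tau A}y$ converge to the projection $y'$ of $y$ onto $\ker(A-i\lambda_j)$. The space $Y$ is closed and invariant under $e^{\tau A}$, so $y'\in Y$. Thus $\bar By'=0$, and (19) forces $y'=0$. Since $j$ is arbitrary, $Y=\{0\}$, and Theorem B applies. ∎

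## 6. Switched damping

Jumps in time are allowed if $b$ satisfies a spatial flatness condition of the kind used in [BH, AL].

**Proposition 4.** *For the wave equation, Theorems A–D remain true if (R) is replaced by the following assumptions: $b$ is periodic, $t\mapsto b(t,\cdot)\in W^{1,\infty}(M)$ is piecewise Lipschitz with finitely many pieces per period, and*
$$|\nabla_xb|\le Cb^{1-\vartheta},\qquad\vartheta=1/(d+1).$$

This covers periodic switching between finitely many profiles $\beta_k(x)^{d+1}$, where the $\beta_k\ge0$ are Lipschitz and some may be zero.

*Proof.* Hypothesis (R) was used in (17), in Theorem D, and in Step 1 of Section 4. Property (17) still holds, with the interval chosen inside one piece.

The operator $B(t)$ is now uniformly bounded on $X_1$. For $y=(u,v)\in X_1$,
$$\operatorname{Re}\langle By,y\rangle_1\ge\int\big(b|\nabla v|^2-|\nabla b||v||\nabla v|\big)\ge-C\int b^{1-2\vartheta}|v|^2.\tag{20}$$
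By (2) and Hölder's inequality, $\|z(s)\|_1^2\le Ct^{2\vartheta}\|z_0\|_1^2$ for $s\le t$ and $t\ge1$. Splitting the spectrum at $|\lambda_j|=\Lambda$ gives
$$\|z(t)\|^2\le\frac1t\int_0^t\|z\|^2\le C\Lambda^dt^{-1}Q(z_0)+C\Lambda^{-2}t^{2\vartheta}\|z_0\|_1^2 .$$
Taking $\Lambda=t^\gamma$ with $\vartheta<\gamma<1/d$ proves Theorem D.

By (20), $\operatorname{Re}\langle G_Ly,y\rangle_1\ge-C_1L\|y\|^2$ for some $C_1$. Equip $X_1$ with the inner product $\langle\cdot,\cdot\rangle_*=\langle\cdot,\cdot\rangle_1+C_1L^2\langle\cdot,\cdot\rangle$. Then
$$\operatorname{Re}\langle(I+LG_L)y,y\rangle_*\ge\|y\|_1^2.$$
The Lax–Milgram lemma gives $\|S_Lz_0\|_1\le CL^2\|z_0\|_1$, which is Step 1 of Section 4. ∎

## 7. Sharpness

### 7.1. The logarithmic rate is optimal

On $S^2$, let $b$ vanish at all times on a fixed neighbourhood of the equator. The harmonics $(x_1+ix_2)^n$ give unit eigenvectors $y_n$ of $A$ with $\|y_n\|_s\le Cn^s$ and $\|B(t)y_n\|\le Ce^{-n/C}$. Hence $\|U(t,0)y_n\|\ge1-Cte^{-n/C}$. Taking $n$ to be a large multiple of $\log t$ gives $r_s(t)\ge C^{-1}(\log t)^{-s}$ for large $t$.

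### 7.2. Some periods must be excluded, even for stable systems

Take $M=[0,\pi]$ with Dirichlet conditions, $\tau=2\pi$, and $b=\beta(t+x)\beta(t-x)$. Here $\beta$ is smooth and $2\pi$-periodic, $0\le\beta\le1$, and $\beta$ vanishes exactly on $2\pi\mathbb Z$. Since $b>0$ almost everywhere, $Y=\{0\}$, and all solutions decay by Theorem B.

Let $F_h$ be the periodisation of $h^{1/2}F(\cdot/h)$, with $F\in C_c^\infty(-1,1)$ suitably normalised. The free wave $F_h(t+x)-F_h(t-x)$ has norm $1$ in $X$ and norm $O(h^{-s})$ in $X_s$. On its support, $b\le\sup_{[-h,h]}\beta$. Thus
$$r_s(t)\ge C^{-1}h^s\quad\text{whenever}\quad t\sup_{[-h,h]}\beta\le\tfrac12 .$$
Choosing $\beta$ sufficiently flat at $0$ makes $r_s$ decay as slowly as we please.

### 7.3. Averaging does not preserve the exact rate

On $\mathbb R^2/(2\pi\mathbb Z)^2$ let $b=\beta(x_2-\omega t)$, with any $\omega\in(0,1)$. Here $\beta\ge0$ is smooth, nonzero, and vanishes on an interval. Then $\bar b$ is a positive constant and gives exponential decay.

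Choose a nonzero smooth function $\alpha$ supported in that interval, and large $k\in\mathbb Z^2$ with $k_2=\omega|k|+O(1)$. The function
$$|k|^{-1}\alpha(x_2-\omega t)e^{i(k\cdot x-|k|t)}$$
has energy comparable to $1$ and solves (1) up to $O(|k|^{-1})$ in $L^2$, uniformly in time. Taking $|k|$ to be a large multiple of $t$ gives $r_1(t)\ge C^{-1}t^{-1}$.

### 7.4. Continuity of the damping is not enough

**Proposition 5.** *There are a closed surface $M$, a smooth nonzero $b_0(x)\ge0$ and a smooth datum $z_0$ with the following property. For every $\tau>0$ and every decreasing function $r(t)\to0$, there is a continuous $\tau$-periodic $b\ge b_0$ such that $\|U(t,0)z_0\|\ge C^{-1}r(t)$ for all large $t$.*

*Proof.* On $(\mathbb R/2\pi\mathbb Z)^2$ use the metric $dy^2+(1-\frac14\sin^2y)^{-1}d\theta^2$. Take $z_0=(0,1)$, so that $Az_0=0$. Let $0\le b_0(y)\le1$ be smooth, nonzero and supported in $(\pi,2\pi)$.

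**Beams.** The phase $\varphi=\theta+\frac12\cos y$ satisfies $|\nabla\varphi|=1$. Let $\alpha(t,y)\ge0$ be a smooth solution of
$$\alpha_t-\tfrac12\sin y\,\alpha_y+\tfrac12(\Delta\varphi)\alpha=0,$$
normalised so that its conserved $L^2(M)$ norm is $1$. For $k\in\mathbb N$ put $\psi_k=ik^{-1}\alpha e^{ik(\varphi-t)}$ and $\Phi_k=(\psi_k,\partial_t\psi_k)$. On bounded time intervals, as $k\to\infty$,
$$\Phi_k'=A\Phi_k+O(k^{-1}),\qquad J\Phi_k=\alpha e^{ik(\varphi-t)}+O(k^{-1}),\qquad\|\Phi_k\|\le2,\qquad\Phi_k\rightharpoonup0 .$$

The support of $\alpha$ moves with the flow $\dot y=-\frac12\sin y$, which drives $(0,\pi)$ monotonically towards $0$. Choose an interval $I\subset(0,\pi)$ about $\pi/2$ that the flow crosses in time less than $\tau$. Take $\chi_1\in C_c^\infty(I;[0,1])$ equal to $1$ near $\pi/2$. Choose $\alpha(0)$, and then $t_1<\min(1,\tau)$, so that $\chi_1=1$ on $\operatorname{supp}\alpha(t)$ for $0\le t\le t_1$.

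**The damping.** Take $\chi_0\in C_c^\infty((0,t_1);[0,1])$ with $\varkappa=\int\chi_0>0$. For $0<q\le\frac12$ and integers $k_j$ to be chosen, define
$$b=b_0(y)+\chi_0(t)\chi_1(y)\Big(1+\sum_{j\ge1}q^j\cos\big(k_j(\varphi-t)\big)\Big)\qquad(0\le t\le\tau),$$
and extend periodically. Let $z^{(j)}$ be the solution with the sum truncated after $j$ terms, and put $\zeta_j=z^{(j)}-z^{(j-1)}$. On $[0,t_1]$, Duhamel's formula gives
$$\|z^{(j)}-z_0\|\le Ct_1,\qquad\|\zeta_j\|\le C\varkappa q^j,\qquad\|z-z^{(j)}\|\le C\varkappa q^{j+1},$$
where $C$ depends only on $M$. Pair the equation for $\zeta_j$ with $\Phi_{k_j}$ and use the first two bounds. This gives
$$\langle\zeta_j,\Phi_{k_j}\rangle(t_1)=-\frac{q^j}2\int_0^{t_1}\chi_0\int_M\alpha\ +O(t_1\varkappa q^j)+O(k_j^{-1}).$$
Let $a_0=\min_{0\le t\le1}\int_M\alpha>0$. Since $\Phi_k\rightharpoonup0$,
$$|\langle z,\Phi_{k_j}\rangle(t_1)|\ge\varkappa q^j\big(\tfrac12a_0-Ct_1-Cq\big)-o(1)$$
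as $k_j\to\infty$ with $k_1,\dots,k_{j-1}$ fixed, uniformly in the later $k_i$. Fix $t_1$ and $q$ so that the bracket is at least $a_0/3$.

**Conclusion.** For $t\ge t_1$ the beam never meets the damping again. Hence $\langle z,\Phi_k\rangle$ changes by only $O(k^{-1})$ on each bounded subinterval of $[t_1,\infty)$. Choose $T_j\uparrow\infty$ with $T_1\ge t_1$ and $r(T_j)\le q^{j+1}$. Then choose the $k_j$ inductively so large that $\|z(T_j)\|\ge a_0\varkappa q^j/8$. For $T_{j-1}\le t\le T_j$, monotonicity gives $\|z(t)\|\ge a_0\varkappa\,r(t)/8$. ∎

### 7.5. Periodicity is needed

**Proposition 6.** *On $[0,\pi]$ with Dirichlet conditions, there is a smooth $b\ge0$, with all derivatives bounded, for which some solution does not converge to any free wave.*

*Proof.* We use the heat-exchanger mechanism of Komisarski [Ko]. Identify $X$ with the mean-zero functions $F\in L^2(\mathbb R/2\pi\mathbb Z)$, through the free waves with $u_t=F(t+x)-F(t-x)$.

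Let $k\ge0$ be smooth and doubly periodic. For the damping $k(t+x,t-x)$, the quadratic form of $G=G_{2\pi}$ is a constant multiple of
$$\iint k(r,r')|F(r)-F(r')|^2\,dr\,dr'.$$
Apply $s/n$ times this damping during $n$ periods, with smooth cutoffs in the first and last period. Since $e^{2\pi A}=I$, the propagator is
$$\big(I-\tfrac snG+O(n^{-2})\big)^n+O(n^{-1})\longrightarrow e^{-sG}.$$
Now let $k\to\mathbf 1_{S\times S}$ boundedly almost everywhere, and then let $s\to\infty$. The strong limit is the operator $E_S$ that replaces $F$ on $S$ by its mean over $S$. Consequently every finite product of operators $E_S$ is a strong limit of propagators whose dampings are arbitrarily small in any prescribed $C^m$ norm.

Suppose that $F=1$ on $S$ and $F=-1$ on $S'$, with $|S|=|S'|$. Cut each set into $n$ pieces of equal measure, and apply the operators $E_{S_i\cup S_j'}$ in lexicographic order. The common value $f_{ij}$ after step $(i,j)$ satisfies
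$$f_{ij}=\tfrac12(f_{i,j-1}+f_{i-1,j}),\qquad f_{i0}=1,\qquad f_{0j}=-1 .$$
Fix $\eta>0$. The law of large numbers for the associated random walk gives $f_{in}\to-1$ and $f_{nj}\to1$, uniformly for $i,j\le(1-\eta)n$. So in the $L^2$ limit the values on $S$ and $S'$ are exchanged.

Let $\varrho_m$, $m\ge1$, be the Rademacher functions, normalised in $X$. Each $\varrho_{m+1}$ is obtained from $\varrho_m$ by one such exchange. We can therefore move $\varrho_m$ to within $2^{-m-2}$ of $\varrho_{m+1}$, using a damping of $C^m$ norm at most $1$. Concatenate these dampings. The solution starting at $\varrho_1$ passes within $1/4$ of every $\varrho_m$, so its orbit is not precompact. Free orbits are precompact, so this solution cannot converge to a free wave. ∎
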